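\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\W}{\mathrm{W}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\div{\operatorname{div}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
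\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Singular steady flows with density-dependent viscosity]{On singular steady flows of planar fluids with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the steady inhomogeneous incompressible Navier--Stokes equations in the plane, where the viscosity is constant along streamlines. For every non-constant viscosity law we construct an unforced weak solution whose velocity gradient lies outside $\L^p$ for some finite $p$. Every $p>4$ occurs if the viscosity contrast is large, and $4$ is the exact threshold among homogeneous solutions of the corresponding Stokes system. In particular, the global weak solutions of P.-L.~Lions need not be Lipschitz continuous at any time, however small the contrast.
\end{abstract}

\maketitle

\section{Introduction and main results}

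Let $\mu: J \to (0,\infty)$ be a continuous viscosity law on a compact interval $J \subseteq (0,\infty)$ and call $K_\mu \coloneqq \max \mu / \min \mu$ its \emph{contrast}. The density $\rho$, velocity $u$ and pressure $P$ of a steady inhomogeneous incompressible fluid in an open set $O \subseteq \R^2$ satisfy
\begin{align}
\label{eq: NS}
 \div(\rho u \otimes u) - \div(2\mu(\rho) Du) + \nabla P = \rho f, \qquad \div(\rho u) = 0, \qquad \div u = 0,
\end{align}
where $Du$ is the symmetric part of $\nabla u$. A \emph{weak solution} consists of a measurable $\rho: O \to J$ and $u \in \W^{1,2}(O)^2$ such that the last two equations hold in the sense of distributions and the first one holds against solenoidal test fields. Such solutions exist for large data, see Frolov~\cite{Frolov} for constant and He--Liao~\cite{He-Liao} for variable viscosity. We ask whether $u$ has to be locally Lipschitz continuous if $f = 0$, or at least of class $\W^{1,p}_\loc$ for every $p<\infty$.

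This is the steady case of a regularity problem of P.-L.~Lions. He constructed global weak solutions of the evolution equations and left their regularity and uniqueness open even in the plane \cite[Sec.~2.2]{Lions}. For constant viscosity both are by now well understood, see for example~\cite{Danchin-Mucha}. For variable viscosity, additional regularity has been obtained in \cite{Desjardins, Peng-Wang}. The Lipschitz bound on which the uniqueness proofs rest is available if the viscosity has some tangential regularity and, in addition, the contrast or the data are small \cite{Paicu-Zhang, Gancedo-Garcia, Liao-Zimmermann}.

If $\mu(\rho)$ is merely treated as a bounded measurable coefficient, then one gets $\nabla u \in \L^{p}_\loc$ for some $p>2$ depending on $K_\mu$, see~\cite{Meyers, Giaquinta-Modica}, and no more. For scalar equations this is seen from checkerboards~\cite{Kellogg} or by convex integration~\cite{AFS}; for the Stokes operator see the discussion in \cite{Liao-Zimmermann}. In three dimensions the scalar examples yield singular flows $u = (0,0,w(x_1,x_2))$ at once. In the plane they do not, because the continuity equation forces every interface to be a streamline, which turns the search for a singularity into a free boundary problem. The closest earlier work that we know of is \cite{He-Liao}, where parallel, concentric and radial flows with piecewise constant viscosity are computed. The radial ones are of Jeffery--Hamel type and have infinite energy at the vertex. We are not aware of any previous weak solution of \eqref{eq: NS} with $f=0$ and an interior singularity of $\nabla u$.

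\subsection{Main results}

We answer the question in the negative for every non-constant viscosity law. Throughout, $B$ is the open unit disc.

\begin{theorem}
\label{thm: main1}
For every $\lambda \in (1/2,1)$ there is $K(\lambda) > 1$ such that, whenever $K_\mu \geq K(\lambda)$, the system \eqref{eq: NS} with $f=0$ has a weak solution in $B$ with the following properties.
\begin{enumerate}
 \item[(i)] Four arcs, issuing from the origin and of class $\C^4$ away from it, cut $B$ into four sectors. The density is constant on each sector and takes at most three values.
 \item[(ii)] We have $|u(x)| \approx |x|^\lambda$ and $|\nabla u(x)| \lesssim |x|^{\lambda-1}$. Moreover, $\nabla u$ is $p$-integrable near the origin if and only if $p < 2/(1-\lambda)$.
\end{enumerate}
There is an absolute constant $C$ such that $K(\lambda) \leq 1 + C \sqrt{1-\lambda}$ for $\lambda$ close to $1$.
\end{theorem}

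Thus, for arbitrarily small contrast the gradient may fail to be in $\L^p$ for some $p \lesssim (K_\mu -1)^{-2}$, and any given $p>4$ fails once the contrast is large enough.

The solutions are asymptotic at the origin to homogeneous solutions of the Stokes system with transported viscosity,
\begin{align}
\label{eq: Stokes}
 -\div(2 m Du) + \nabla P = 0, \qquad \div(m u) = 0, \qquad \div u = 0.
\end{align}
Our second result determines all singular degrees of homogeneity for this system. It shows that the restriction $\lambda > 1/2$ is not an artifact of the construction.

\begin{theorem}
\label{thm: main2}
Let $\lambda \in (0,1)$. The following are equivalent.
\begin{enumerate}
 \item[(i)] The system \eqref{eq: Stokes} has a weak solution on $\R^2$ such that $u \in \W^{1,2}_\loc(\R^2)^2$ is nonzero and positively homogeneous of degree $\lambda$, and $m$ is positive and positively homogeneous of degree $0$ with $m, 1/m \in \L^\infty(\R^2)$.
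 \item[(ii)] $\lambda > 1/2$.
\end{enumerate}
\end{theorem}

So the continuity equation does have a regularizing effect: homogeneous solutions satisfy $\nabla u \in \L^4_\loc$ regardless of the contrast. We do not know whether this is true for all weak solutions of \eqref{eq: NS} with $f=0$.

Theorem~\ref{thm: main2} is proved in Section~\ref{Sec: homogeneous}. Separation of variables for corner flows is classical~\cite{Moffatt}, also for two fluids between walls~\cite{Anderson-Davis}. We use it to reduce \eqref{eq: Stokes} to a cyclic three-term recursion for the values of the Airy stress function on the interfaces, together with sign conditions that express the positivity of the viscosities. The symmetric checkerboard does not solve the recursion, but a checkerboard with two opposite sectors of different size does. In Section~\ref{Sec: inertia} we restore the convective term by bending the interfaces, which gives Theorem~\ref{thm: main1}.

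\subsection{Consequences}

The solutions from Theorem~\ref{thm: main1} can be cut off at the expense of a force acting away from the singularity.

\begin{corollary}
\label{cor: main}
Let $O \subseteq \R^2$ be open, $x_0 \in O$, $\lambda \in (1/2,1)$ and $K_\mu \geq K(\lambda)$. There are $f \in \L^\infty(O)^2$, vanishing near $x_0$, and a weak solution of \eqref{eq: NS} such that $u$ and $f$ have compact support in $O$ and $\nabla u$ is not in $\L^{2/(1-\lambda)}$ on any neighborhood of $x_0$.
\end{corollary}

Viewed as constant in time, these are global weak solutions of the evolution problem with no-slip boundary conditions in the sense of \cite{Lions}. Testing with $u$ shows that they satisfy the energy equality. Hence, for no non-constant viscosity law does the evolution smooth out $\W^{1,2}$ velocities to Lipschitz ones, and the bound $\nabla u \in \L^1_\loc(0,\infty; \L^\infty)$ fails on every time interval. There is no continuous flow map either. The velocity is tangent to the four arcs and points alternately inwards and outwards, so by $|u| \approx |x|^\lambda$ two families of particles collide at the origin in finite time. We make no claim about singularities forming from smooth data or about uniqueness for the evolution problem.

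\section{Notation}

We identify $\R^2$ with $\mathbb{C}$, write $x = r\e^{\i \theta}$ with $\theta \in \T \coloneqq \R/2\pi\mathbb{Z}$, and let $\partial$, $\bar\partial$ be the Wirtinger derivatives. We put $x^\perp \coloneqq (-x_2,x_1)$ and $\nabla^\perp \coloneqq (-\partial_2,\partial_1)$. Every solenoidal test field on $B$ or on $\R^2$ is of the form $\nabla^\perp \chi$ with a scalar test function $\chi$. Along a curve with unit tangent $\tau$ we use the normal $\nu \coloneqq \tau^\perp$ and denote the jump in the direction of $\nu$ by $[\,\cdot\,]$.

We fix $\eta \in \C_0^\infty(B)$ with $\eta = 1$ near the origin and set $\eta_r \coloneqq \eta(\cdot/r)$. For $\lambda \in (0,1)$ we abbreviate
\begin{align*}
 M \coloneqq \frac{\d^2}{\d \theta^2} + 1 - \lambda^2, \qquad S(L) \coloneqq \frac{\sin \lambda L}{\sin L}.
\end{align*}
Since $1-\lambda^2$ is not the square of an integer, $M$ is invertible on the distributions on $\T$. Constants implicit in $\lesssim$ and $\approx$ are positive and may depend on the solution at hand, but not on the point $x$ or the scale $r$.

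\section{Homogeneous solutions}
\label{Sec: homogeneous}

Every solenoidal $u \in \W^{1,2}_\loc(\R^2)^2$ that is homogeneous of degree $\lambda \in (0,1)$ can be written as
\begin{align}
\label{eq: ansatz}
 u = \nabla^\perp \psi, \qquad \psi = r^{1+\lambda} g(\theta), \qquad g \in \W^{2,2}(\T; \R).
\end{align}
In this section $m = m(\theta)$ is positive and measurable, and $m$ and $1/m$ are bounded.

\subsection{Reduction to a recursion}

We first record how to pass from the punctured disc to the disc.

\begin{lemma}
\label{lem: origin}
Let $\lambda > 0$ and let $F$ be a measurable matrix field on $B$ with $|F(x)| \lesssim |x|^{\lambda-1}$. Suppose that $T(\chi) \coloneqq \int_B F : \nabla \nabla^\perp \chi \; \d x$ vanishes for all $\chi \in \C_0^\infty(B \setminus \{0\})$. Then $T(\eta_r)$ does not depend on $r \in (0,1]$, and $T(\chi) = \chi(0) T(\eta)$ for all $\chi \in \C_0^\infty(B)$.
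\end{lemma}

\begin{proof}
The first claim holds because $\eta_r - \eta$ vanishes near the origin. For the second one, write
\begin{align*}
 \chi = \chi(0) \eta_r + \eta_r (\chi - \chi(0)) + (1-\eta_r) \chi.
\end{align*}
The last term is annihilated by $T$. The middle one is supported in $rB$ and has second derivatives of size $O(1/r)$. Its contribution is $O(r^\lambda)$, and we let $r \to 0$.
\end{proof}

\begin{lemma}
\label{lem: ODE}
Let $u$ be given by \eqref{eq: ansatz}.
\begin{enumerate}
 \item[(i)] The first equation in \eqref{eq: Stokes} holds weakly on $\R^2$ if and only if there is a real $\phi \in \W^{2,2}(\T)$ with
 \begin{align}
 \label{eq: ODE}
  m Mg = 2 \lambda \phi', \qquad M \phi = -2\lambda m g'.
 \end{align}
 In this case $g, \phi \in \W^{2,\infty}(\T)$.
 \item[(ii)] If $\div(mu) = 0$, then $m$ is constant on each interval on which $g$ has no zero. Conversely, $\div(mu) = 0$ if $m$ is piecewise constant and jumps only at zeros of $g$.
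\end{enumerate}
\end{lemma}

\begin{proof}
For real $\chi$ we have $2Du : \nabla \nabla^\perp \chi = 16 \Re(\bar\partial^2 \psi \, \partial^2 \chi)$. Hence, the equation holds against all $\nabla^\perp \chi$ with $\chi \in \C_0^\infty(\R^2 \setminus \{0\})$ if and only if $\Re \partial^2(m \bar\partial^2 \psi) = 0$ away from the origin. In polar coordinates,
\begin{align*}
 4 \bar\partial^2 (r^{1+\lambda} g) &= - r^{\lambda-1} \e^{2\i\theta} (Mg - 2 \i \lambda g'), \\
 4 \partial^2 (r^{\lambda-1} \e^{2\i\theta} h) &= - r^{\lambda-3} (Mh + 2 \i \lambda h'),
\end{align*}
so the condition reads $M(mMg) + 4\lambda^2 (mg')' = 0$. With $\phi \coloneqq -2\lambda M^{-1}(mg')$ it becomes $M(mMg - 2\lambda \phi') = 0$, which is equivalent to \eqref{eq: ODE}. These equations show that $g''$ and $\phi''$ are bounded. Now Lemma~\ref{lem: origin} applies to $F = 2mDu$, and by homogeneity $T(\eta) = T(\eta_r) = r^{\lambda-1} T(\eta)$. Therefore $T(\eta) = 0$ and the equation also holds across the origin.

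As for (ii), away from the origin $\div(mu) = (1+\lambda) r^{\lambda-1}((mg)' - mg')$. If this vanishes, then $m = (mg)/g$ has derivative zero wherever $g \neq 0$. The converse follows from the same formula, the origin being removable since $mu$ is locally bounded.
\end{proof}

On an interval where $m$ is constant, \eqref{eq: ODE} is equivalent to the single complex equation
\begin{align}
\label{eq: W}
 \Big(\frac{\d}{\d \theta} - \i \lambda\Big)^2 W + W = 0 \qquad \text{for} \quad W \coloneqq \phi + \i m g.
\end{align}
This is the homogeneous case of Goursat's representation of planar Stokes flows. The solutions are linear combinations of $\e^{\i(\lambda \pm 1)\theta}$, so they satisfy
\begin{align}
\label{eq: half turn}
 W(\theta + \pi) = - \e^{\i \lambda \pi} W(\theta).
\end{align}
At a zero of $g$ the function $W$ is real, and this leads to the following boundary value problem.

\begin{lemma}
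\label{lem: one sector}
Let $L \in (0,2\pi) \setminus \{\pi\}$ and $a, b \in \R$. The unique solution of \eqref{eq: W} on $[0,L]$ with $W(0) = a$ and $W(L) = b$ satisfies
\begin{align}
\label{eq: left}
 W'(0) &= \frac{b \cos \lambda L - a \cos L}{\sin L} + \i \big(\lambda a - S(L) b\big), \\
\label{eq: right}
 W'(L) &= \frac{b \cos L - a \cos \lambda L}{\sin L} + \i \big(\lambda b - S(L) a\big).
\end{align}
If $L < \pi$ and $ab<0$, then $\Im W$ has no zero in $(0,L)$.
\end{lemma}

\begin{proof}
All assertions can be read off from
\begin{align*}
 W(\theta) = \frac{a \e^{\i \lambda \theta} \sin(L-\theta) + b \e^{-\i \lambda (L-\theta)} \sin \theta}{\sin L}. &\qedhere
\end{align*}
\end{proof}

Suppose that $g$ vanishes at finitely many \emph{nodes} $\theta_j$, listed in cyclic order, and that $m$ is constant between consecutive nodes. Put $\phi_j \coloneqq \phi(\theta_j)$ and $L_j \coloneqq \theta_j - \theta_{j-1}$. If $L_j$ and $L_{j+1}$ are not multiples of $\pi$, then by \eqref{eq: left} and \eqref{eq: right} the continuity of $\phi'$ at $\theta_j$ means
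\begin{align}
\label{eq: recursion}
 (\cot L_j + \cot L_{j+1}) \phi_j = \frac{\cos \lambda L_j}{\sin L_j} \phi_{j-1} + \frac{\cos \lambda L_{j+1}}{\sin L_{j+1}} \phi_{j+1}.
\end{align}
The viscosities do not appear in this recursion. They are determined afterwards by the continuity of $g' = \Im W'/m$.

\subsection{Existence above the threshold}

\begin{proposition}
\label{prop: existence}
Let $\lambda \in (1/2,1)$. There is a solution $(m,g,\phi)$ of \eqref{eq: ODE} such that $g$ has exactly four zeros, all of them simple, and $m$ is constant between them and takes at most three values. The number $K(\lambda) \coloneqq \max m/\min m$ satisfies $K(\lambda) \leq 1 + C\sqrt{1-\lambda}$ for $\lambda$ close to $1$.
\end{proposition}

\begin{proof}
\emph{Step 1: Solving the recursion.} Fix $L \in (\pi/(2\lambda), \pi)$, taking $L = 2\pi/3$ if $\lambda > 3/4$, and let $\sigma \coloneqq \pi - L \in (0,\pi/2)$. Given $\alpha, \beta > 0$ with $\alpha + \beta = \sigma$, we divide $\T$ into consecutive intervals of lengths $2\alpha, L, 2\beta, L$. At the four nodes, starting with the left endpoint of the first interval, we prescribe the values $-a, a, b, -b$ for $\phi$. The four equations \eqref{eq: recursion} reduce to
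\begin{align}
\label{eq: two equations}
 A(\alpha) a = b \cos \lambda L, \qquad A(\beta) b = a \cos \lambda L,
\end{align}
where
\begin{align*}
 A(s) \coloneqq \cos L + \sin L \, \frac{\cos 2s + \cos 2\lambda s}{\sin 2s}.
\end{align*}
Since $\sin \sigma = \sin L$ and $\cos \sigma = - \cos L$, we have
\begin{align*}
 A(\sigma/2) = \cos \lambda \sigma > 0, \qquad A(\sigma) = \frac{\cos 2\lambda \sigma - 1}{2 \cos \sigma} < 0.
\end{align*}
Moreover, $0 < \lambda \sigma < \pi - \lambda L < \pi/2$ implies $0 < -\cos \lambda L < \cos \lambda \sigma$. Consequently,
\begin{align*}
 H(\lambda, \alpha) \coloneqq A(\alpha) A(\sigma - \alpha) - \cos^2 \lambda L
\end{align*}
is positive at $\alpha = \sigma/2$ and negative at any zero of $A$ in $(\sigma/2,\sigma)$. We let $\alpha$ be the smallest zero of $H(\lambda,\cdot)$ in $(\sigma/2,\sigma)$. As $A$ does not vanish on $[\sigma/2,\alpha]$, we have $A(\alpha) > 0$. Thus, \eqref{eq: two equations} is solved by
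\begin{align*}
 a \coloneqq 1, \qquad b \coloneqq \frac{A(\alpha)}{\cos \lambda L} < 0.
\end{align*}

\emph{Step 2: Choice of the viscosities.} Define $W$ on each of the four intervals by Lemma~\ref{lem: one sector} and put $\phi \coloneqq \Re W$. By Step~1 this is a $\C^1$ function on $\T$. We take $m \coloneqq 1$ on the two intervals of length $L$, and on those of lengths $2\alpha$ and $2\beta$ we take, respectively,
\begin{align*}
 m_\alpha \coloneqq \frac{(\lambda + S(2\alpha)) a}{\lambda a - S(L) b}, \qquad m_\beta \coloneqq \frac{(\lambda + S(2\beta)) b}{\lambda b - S(L) a}.
\end{align*}
Both numbers are positive, because $S > 0$ on $(0,\pi)$ and $ab<0$. By \eqref{eq: left} and \eqref{eq: right}, they are exactly the ratios of the one-sided limits of $\Im W'$ at the nodes, and these limits are nonzero. Hence, $g \coloneqq \Im W/m$ is of class $\C^1$ and has simple zeros at the nodes. It has no other zeros since the prescribed values alternate in sign. Now \eqref{eq: ODE} follows from \eqref{eq: W}.

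\emph{Step 3: Small contrast.} Let $L = 2\pi/3$, so that $\sigma = \pi/3$. For $\lambda = 1$ we have $A(s) = \cos L + 2 \sin L \cot 2s$, and the addition theorems give
\begin{align*}
 H(1,\alpha) = - \frac{4 \sin^2 L \, \sin^2(\alpha - \beta)}{\sin 2\alpha \, \sin 2\beta} \leq -3 \sin^2(2\alpha - \sigma).
\end{align*}
Since $H$ is smooth near $(1,\sigma/2)$, the zero chosen in Step~1 satisfies $\alpha - \sigma/2 = O(\sqrt{1-\lambda})$. The numbers $m_\alpha$, $m_\beta$ are smooth functions of $(\lambda,\alpha)$ near $(1,\sigma/2)$. At this point $b=-1$ and $S = 1$, so both are equal to $1$. The bound for $K(\lambda)$ follows.
\end{proof}

\subsection{Rigidity up to the threshold}

\begin{proposition}
\label{prop: rigidity}
Let $\lambda \in (0,1/2]$. If $(m,g,\phi)$ solves \eqref{eq: ODE} and $m$ is constant on each interval on which $g$ has no zero, then $g=0$.
\end{proposition}

\begin{proof}
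Assume that $g \neq 0$. As \eqref{eq: ODE} is a linear first order system with bounded coefficients for $(g,g',\phi,\phi')$, this vector vanishes nowhere. The system is invariant under a change of sign and under the reflection that replaces $(m,g,\phi)$ by $(m(-\cdot), g(-\cdot), -\phi(-\cdot))$.

\emph{Step 1: There are finitely many zeros.} Let $g(\theta_*) = g'(\theta_*) = 0$ and put $s \coloneqq \theta - \theta_*$. Then $g = O(s^2)$, $g' = O(s)$ and $g'' = 2\lambda \phi'/m + O(s^2)$. Either $\phi'(\theta_*) \neq 0$, or else $\phi(\theta_*) \neq 0$ and $\phi' = -(1-\lambda^2) \phi(\theta_*) s + O(s^2)$. In both cases $g''$ has a fixed sign on each side of $\theta_*$, so that $\theta_*$ is an isolated zero. Simple zeros are isolated, too. From now on the nodes are all the zeros of $g$.

\emph{Step 2: There are at least three nodes.} If there is at most one node, then $m$ is constant and $W$ is a periodic solution of \eqref{eq: W} on $\R$. By \eqref{eq: half turn} we get $W = 0$, a contradiction. For later use we also note that, by \eqref{eq: half turn},
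\begin{align}
\label{eq: length pi}
 \phi_{j-1} = \phi_j = 0 \qquad \text{whenever} \quad L_j = \pi,
\end{align}
since $W$ is real at the nodes and $\e^{\i \lambda \pi}$ is not.

Suppose there are two nodes. If $L_1 \neq L_2$, then $\sin L_2 = - \sin L_1$, $\cot L_2 = - \cot L_1$ and $\cos \lambda L_1 \neq \cos \lambda L_2$. Hence, \eqref{eq: recursion} gives $\phi_1 = \phi_2 = 0$ and then $W=0$. If $L_1 = L_2 = \pi$, then $\phi$ vanishes at the nodes, and on each interval $W'$ gets multiplied by $-\e^{\i \lambda \pi} \eqqcolon c + \i s$. With $m_1$, $m_2$ the two viscosities, the value of $(\phi',g')$ at a node is a nonzero fixed vector of
\begin{align*}
 \begin{pmatrix} c & -m_2 s \\ s/m_2 & c \end{pmatrix} \begin{pmatrix} c & -m_1 s \\ s/m_1 & c \end{pmatrix}.
\end{align*}
This is impossible, as the matrix has determinant $1$ and trace $2c^2 - (m_1/m_2 + m_2/m_1)s^2 < 2$.

\emph{Step 3: Signs at regular nodes.} Call $\theta_j$ \emph{regular} if $L_j, L_{j+1} < \pi$. We eliminate $b$ from \eqref{eq: left} and $a$ from \eqref{eq: right}. With $k(L) \coloneqq \lambda \cot \lambda L - \cot L$ and $m_j$ the viscosity on $(\theta_{j-1},\theta_j)$, the result at a regular node is
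\begin{align*}
 \phi'(\theta_j) = k(L_{j+1}) \phi_j - m_{j+1} g'(\theta_j) \cot \lambda L_{j+1} = - k(L_j) \phi_j + m_j g'(\theta_j) \cot \lambda L_j.
\end{align*}
On $(0,\pi)$ we have $k>0$, since $s \cot s$ is decreasing, and $\cot \lambda L > 0$, since $\lambda \leq 1/2$. Therefore $\phi_j$ and $g'(\theta_j)$ have the same sign. They cannot vanish, for then $\phi'(\theta_j)$ would vanish as well. So regular nodes are simple zeros, and $\phi$ has opposite signs at adjacent regular nodes. Note also that the coefficients on the right of \eqref{eq: recursion} are positive at a regular node.

\emph{Step 4: Some interval has length at least $\pi$.} Otherwise all nodes are regular. Their number is then even, hence at least four, and the $\phi_j$ alternate in sign. Now \eqref{eq: recursion} forces $\cot L_j + \cot L_{j+1} < 0$, that is, $L_j + L_{j+1} > \pi$ for every $j$. But the lengths add up to $2\pi$.

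\emph{Step 5: The remaining sign pattern.} We can now label the nodes $\theta_0 < \dots < \theta_n$ with $n \geq 2$ and $\sigma \coloneqq \theta_n - \theta_0 \leq \pi$. The remaining \emph{long} interval has length $L = 2\pi - \sigma$, and $\theta_1, \dots, \theta_{n-1}$ are regular. We claim that, after a reflection and a change of sign if necessary,
\begin{align}
\label{eq: pattern}
 n \leq 3, \qquad \sigma < \pi, \qquad \phi_0, \phi_1 > 0, \qquad \phi_2, \dots, \phi_n < 0.
\end{align}
Let first $n \geq 3$ and normalize $\phi_1>0$. For $1 \leq j \leq n-1$ we have $L_j + L_{j+1} < \pi$, so by \eqref{eq: recursion} the value $\phi_j$ shares its sign with one of its neighbors. By Step~3 this neighbor is $\phi_0$ or $\phi_n$. Thus $n=3$ and the signs are as claimed, and $\sigma \neq \pi$ by \eqref{eq: length pi}.

If $n=2$, then the three zeros of the periodic function $g$ cannot all be simple. We may assume $g'(\theta_0) = 0$ and $\phi_1 > 0$. From \eqref{eq: left} we get $\lambda \phi_0 = S(L_1) \phi_1 > 0$, so again $\sigma \neq \pi$. Next, \eqref{eq: right} on the long interval gives $\lambda \phi_0 = S(L) \phi_2$ with $S(L) < 0$. Hence $\phi_2 < 0$, and \eqref{eq: pattern} is proved.

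\emph{Step 6: Conclusion.} The numbers $s_j \coloneqq \sin(\theta_1 - \theta_j)$ solve \eqref{eq: recursion} with $\lambda$ replaced by $0$. We multiply the equations for $\phi_j$ by $s_j$ and those for $s_j$ by $\phi_j$, subtract, and sum over $j$. This yields
\begin{align}
\label{eq: test}
 \sum_{I} \frac{1 - \cos \lambda |I|}{\sin |I|} \, (\phi_j s_l + \phi_l s_j) = 0,
\end{align}
where $I$ runs through the intervals and $\theta_j, \theta_l$ are the endpoints of $I$. We have $s_0 > 0$, $s_1 = 0$ and $s_2, \dots, s_n < 0$. By \eqref{eq: pattern}, all terms in \eqref{eq: test} are positive except for that of $(\theta_1,\theta_2)$, which equals $-(1-\cos \lambda L_2) \phi_1$. The term of the long interval exceeds
\begin{align*}
 (1 - \cos \lambda L) \, \phi_0 \, \frac{\sin(\sigma - L_1)}{\sin \sigma}.
\end{align*}
On the other hand, \eqref{eq: recursion} for $j=1$ and $\phi_2 < 0$ imply
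\begin{align*}
 \phi_0 > \phi_1 \frac{\sin(L_1 + L_2)}{\sin L_2} \geq \phi_1 \frac{\sin \sigma}{\sin(\sigma - L_1)},
\end{align*}
because $\sin(L_1+s)/\sin s$ decreases in $s \in (0,\pi)$ and $L_2 \leq \sigma - L_1$. As $0 < \lambda L_2 < \lambda L < \pi$, the term of the long interval exceeds $(1-\cos \lambda L_2)\phi_1$. The sum in \eqref{eq: test} is therefore positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main2}]
Combine Lemma~\ref{lem: ODE} with Propositions~\ref{prop: existence} and~\ref{prop: rigidity}.
\end{proof}

\section{Restoring the convective term}
\label{Sec: inertia}

Fix $\lambda \in (1/2,1)$ and take $m$, $g$ from Proposition~\ref{prop: existence}. Let $I_1, \dots, I_4$ be the closed intervals between the nodes and $\psi_0 \coloneqq r^{1+\lambda} g$. If $K_\mu \geq K(\lambda)$, then after multiplying $m$ by a constant we have $m = \mu(\rho_j)$ on $I_j$ for some $\rho_j \in J$, which we choose among at most three values.

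We insert a small factor $\eps > 0$ in front of the convective term. We look for four curvilinear sectors, carrying the densities $\rho_j$ and viscosities $\mu(\rho_j)$, and for a stream function $\psi$ that vanishes on the curves between them. With $u = \nabla^\perp \psi$, the equations to be solved are
\begin{align}
\label{eq: bulk}
 m \Delta^2 \psi - \eps \rho \, u \cdot \nabla \Delta \psi = 0
\end{align}
in each sector and
\begin{align}
\label{eq: jumps}
\begin{split}
 &[\partial_\nu \psi] = 0, \qquad [2m Du \, \nu \cdot \tau] = 0, \\
 &[\partial_\tau (2m Du \, \nu \cdot \nu) - m \Delta u \cdot \tau + \eps \rho \, (u \cdot \nabla) u \cdot \tau] = 0
\end{split}
\end{align}
on each curve. This is justified by Proposition~A in the appendix, which also shows that $\psi_0$ is a solution for $\eps = 0$.

\subsection{Straightening the interfaces}

As the zeros of $g$ are simple, we can use a partial hodograph transform in the spirit of \cite{KNS}. Let $\kappa \in \C^\infty(\T)$ be equal to $1$ near the nodes and supported in $\{g' \neq 0\}$. Then $h \coloneqq \kappa/g'$, extended by zero, is continuous on $\T$ and smooth on each $I_j$. Given functions $v_j$ on the strips $\Pi_j \coloneqq \R \times I_j$ that are small in $\C^1$, we define $X$ and $\psi$ on each strip and its image by
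\begin{align}
\label{eq: parametrization}
\begin{split}
 X(t,\theta) &\coloneqq \exp\big(t + \i \theta - \i h(\theta) v_j(t,\theta)\big), \\
 \psi(X(t,\theta)) &\coloneqq \e^{(1+\lambda)t} \big(g(\theta) + (1-\kappa(\theta)) v_j(t,\theta)\big).
\end{split}
\end{align}
The map $X$ is a diffeomorphism on each strip, and $\psi$ vanishes on the images of the boundary lines. If $v = (v_j)$ satisfies
\begin{align}
\label{eq: matching}
 [v] = 0
\end{align}
on these lines, then the images of the strips fit together and $X$ is a homeomorphism of $\R \times \T$ onto $\R^2 \setminus \{0\}$.

We evaluate \eqref{eq: bulk} and \eqref{eq: jumps} at $X(t,\theta)$, computing $\tau$ and $\nu$ on each side of an interface from the boundary curve of that side. These are equations of orders $k = 4$ and $k = 1,2,3$ for $v$, and we divide each of them by $\e^{(1+\lambda-k)t}$. Together with \eqref{eq: matching}, which has order $k=0$, they take the form
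\begin{align}
\label{eq: abstract}
 \cF(v) + \eps \e^{(1+\lambda)t} \cG(v) = 0.
\end{align}
By the chain rule and scaling, each component of $\cF$ and $\cG$ is a smooth function of $\theta$ and the derivatives of $v$ up to the respective order $k$, as long as these derivatives are small. It does not depend explicitly on $t$. We have $\cF(0) = 0$.

\subsection{The linearized problem}

Let $\cL$ be the linearization of $\cF$ at $0$. For $\delta \in \R$ we use the weighted Sobolev spaces
\begin{align*}
 \cX_\delta \coloneqq \prod_{j=1}^4 \e^{\delta t} \H^6(\Pi_j), \qquad
 \cY_\delta \coloneqq \prod_{j=1}^4 \bigg( \e^{\delta t} \H^2(\Pi_j) \times \prod_{k=0}^3 \e^{\delta t} \H^{11/2-k}(\R) \bigg).
\end{align*}
We rely on the following classical theorem of Agmon--Nirenberg~\cite{Agmon-Nirenberg} and Kondrat'ev~\cite{Kondratev}, see \cite[Ch.~3, \S 1]{Nazarov-Plamenevsky} for systems.

\emph{Consider a boundary value problem for a square system of order four on $\R \times (0,1)$, with boundary operators of orders $k \leq 3$ and smooth coefficients that do not depend on $t \in \R$. Suppose that it is elliptic and satisfies the complementing condition. Then, for every real $\delta$ outside a locally finite set, it defines an isomorphism from $\e^{\delta t}\H^6$ onto the product of $\e^{\delta t}\H^2$ and the boundary spaces $\e^{\delta t}\H^{11/2-k}(\R)$.}

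\begin{lemma}
\label{lem: isomorphism}
There is $\delta \in (1-\lambda,1+\lambda)$ such that $\cL: \cX_\delta \to \cY_\delta$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $hg' = \kappa$, the first variation of $\psi$ at a fixed point of the plane is $\e^{(1+\lambda)t} v$. The variation of the point of evaluation involves no derivative of $v$, that of $\tau$ and $\nu$ involves one, and that of their tangential derivatives involves two. In the last two conditions of \eqref{eq: jumps} these variations therefore produce terms of lower order. In the first condition the variation of $\nu$ does not contribute, because it is tangential whereas $\nabla \psi_0$ is normal. Up to signs, the principal part of $\cL$ thus consists of $m(\partial_t^2 + \partial_\theta^2)^2 v$ in the strips and
\begin{align*}
 [v], \qquad [\partial_\theta v], \qquad [m(\partial_\theta^2 - \partial_t^2) v], \qquad [m(\partial_\theta^3 + 3 \partial_t^2 \partial_\theta) v]
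\end{align*}
on the interfaces. We map the four intervals affinely onto $[0,1]$ with alternating orientation. This turns $\cL$ into a boundary value problem for an elliptic $4 \times 4$ system on $\R \times (0,1)$ with eight conditions on each boundary line.

To check the complementing condition, let $\xi \in \R \setminus \{0\}$ and let $v = \e^{\i \xi t} w(\theta)$ solve the homogeneous principal problem on the two half-lines $\pm \theta > 0$, with $w$ decaying at $\pm \infty$. Then $w$, $w'$, $m(w'' + \xi^2 w)$ and $m(w''' - 3\xi^2 w')$ are continuous at $0$. Multiplying $m(\partial_\theta^2 - \xi^2)^2 w = 0$ by $\overline{w}$ and integrating by parts gives
\begin{align*}
 \int_\R m \big( |w'' + \xi^2 w|^2 + 4 \xi^2 |w'|^2 \big) \, \d \theta = 0,
\end{align*}
so $w = 0$. The theorem quoted above applies and yields the claim.
\end{proof}

We can now complete the construction.

\begin{proof}[Proof of Theorem~\ref{thm: main1}]
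\emph{Step 1: Solving \eqref{eq: abstract} for $t<0$.} Take $\delta$ from Lemma~\ref{lem: isomorphism}. Let $\zeta \in \C^\infty(\R)$ be equal to $1$ for $t \leq 0$ and to $0$ for $t \geq 1$, and put
\begin{align*}
 \Phi(\eps,v) \coloneqq \cL v + \zeta(t) \big( \cF(v) - \cL v + \eps \e^{(1+\lambda)t} \cG(v) \big).
\end{align*}
Since $\delta > 0$, the norm of $\cX_\delta$ controls the unweighted $\H^6$ norms on $\{t < 2\}$, and hence also the $\C^4$ norms. The spaces $\H^2(\Pi_j)$ and $\H^{11/2-k}(\R)$, $k \leq 3$, are algebras on which smooth functions act smoothly by composition, and they multiply their weighted versions into themselves. The components of $\cF(v) - \cL v$ are quadratic forms in the derivatives of $v$, with coefficients depending smoothly on these derivatives. Finally, $\zeta \e^{(1+\lambda)t} \cG(0) \in \cY_\delta$ because $\delta < 1+\lambda$.

It follows that $\Phi$ is a $\C^1$ map from a neighborhood of $(0,0)$ in $\R \times \cX_\del` to $\cY_\delta$, with $\Phi(0,0) = 0$ and $\partial_v \Phi(0,0) = \cL$. By the implicit function theorem we find $\eps > 0$ and an arbitrarily small $v \in \cX_\delta$ with $\Phi(\eps,v) = 0$. This $v$ solves \eqref{eq: abstract} for $t < 0$, and there its derivatives up to order four are bounded by a small multiple of $\e^{\delta t}$.

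Through \eqref{eq: parametrization} we obtain sectors in $B$, piecewise constant functions $\rho$ and $m = \mu(\rho)$, and $u = \nabla^\perp \psi$ such that \eqref{eq: bulk} and \eqref{eq: jumps} hold. The field $u$ is continuous across the interfaces. As $|X(t,\theta)| = \e^t$ and $g$, $g'$ have no common zero, the smallness of $v$ gives
\begin{align}
\label{eq: bounds}
 |u(x)| \approx |x|^\lambda, \qquad |\nabla u(x)| \lesssim |x|^{\lambda-1}.
\end{align}
In particular, $u \in \W^{1,p}(B)^2$ for $p < 2/(1-\lambda)$, which includes $p=2$. If $\nabla u$ were $p$-integrable near the origin for $p = 2/(1-\lambda) > 2$, then by Hardy's inequality so would be $|u|/|x| \approx |x|^{\lambda-1}$, which is false.

\emph{Step 2: The equations hold across the origin.} By Proposition~A we have $\div(\rho u) = 0$ in the punctured disc, and hence in $B$ since $\rho u$ is bounded. The same proposition shows that Lemma~\ref{lem: origin} applies to
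\begin{align*}
 F \coloneqq 2m Du - \eps \rho \, u \otimes u.
\end{align*}
We have to prove that $T(\eta) = 0$. The convective term contributes $O(r^{2\lambda})$ to $T(\eta_r)$. In the viscous term we substitute $x = X(t,\theta)$. On each strip the integrand becomes $r^{\lambda-1}$ times a smooth function of $t - \log r$, $\theta$ and the derivatives of $v$ up to order two, supported where $t - \log r$ is bounded. If we replace $v$ by $0$, then we commit an error of size $O(r^{\lambda-1+\delta})$ and obtain the integral for $\psi_0$, which vanishes by Lemma~\ref{lem: ODE}. Thus,
\begin{align*}
 |T(\eta)| = |T(\eta_r)| \lesssim r^{\lambda-1+\delta} + r^{2\lambda},
\end{align*}
and the right-hand side tends to $0$ with $r$ because $\delta > 1-\lambda$.

\emph{Step 3: Conclusion.} Multiplying the identity $T=0$ by $\eps$, we see that $(\rho, \eps u)$ is a weak solution of \eqref{eq: NS} in $B$ with $f = 0$. It has the properties (i) and (ii) by construction and Step~1. The bound for $K(\lambda)$ is part of Proposition~\ref{prop: existence}, and $K(\lambda) > 1$ since \eqref{eq: W} has no nonzero periodic solution.
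\end{proof}

It remains to localize.

\begin{proof}[Proof of Corollary~\ref{cor: main}]
By translation and the scaling $(\rho,u,f) \mapsto (\rho(R\,\cdot), Ru(R\,\cdot), R^3 f(R\,\cdot))$ we may assume $x_0 = 0$ and $B \subseteq O$. Let $\rho$ and $u = \nabla^\perp \psi$ be the solution from Theorem~\ref{thm: main1} and $m = \mu(\rho)$. By de Rham's theorem there is a pressure $P$. Away from the origin, $P$ is piecewise $\C^1$ and $[(2mDu - P)\nu] = 0$ on the arcs.

Choose $\chi \in \C^3_0(B)$ with $\chi = 1$ near the origin and $\partial_\nu \chi = 0$ on the arcs. It suffices to take a radial cut-off and to compose it, near each arc, with the nearest point projection. Put $\tilde u \coloneqq \nabla^\perp (\chi \psi)$ and extend $\rho$ by a constant in $J$ outside of $B$. As $\chi \psi$ vanishes on the arcs, $\div(\rho \tilde u) = 0$.

On the arcs, $\nabla \chi$ is tangential and $\nabla \psi$ is normal, so that
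\begin{align*}
 [(2m D\tilde u - \chi P)\nu] = 2[m] \, \partial_\tau \chi \, \partial_\nu \psi \; \nu.
\end{align*}
Let $Q$ be piecewise $\C^1$, with compact support in $B \setminus \{0\}$ and $[Q] = 2[m] \partial_\tau \chi \, \partial_\nu \psi$. For the pressure $\tilde P \coloneqq \chi P + Q$ the traction is continuous across the arcs. Hence, $(\rho,\tilde u)$ is a weak solution of \eqref{eq: NS} if we define $f$ on each sector by
\begin{align*}
 \rho f \coloneqq \rho (\tilde u \cdot \nabla) \tilde u - m \Delta \tilde u + \nabla \tilde P
\end{align*}
and by zero outside of $B$. This force is bounded and compactly supported. Near the origin it vanishes, and there $\tilde u = u$.
\end{proof}

\section*{Appendix: The equations as a transmission problem}

Here is the standard equivalence that was used in Section~\ref{Sec: inertia}.

\begin{propA}
Let $B \setminus \{0\}$ be cut into four sectors by disjoint curves $\Gamma_j = \{r \e^{\i \gamma_j(r)} : 0<r<1\}$ with $\gamma_j \in \C^4(0,1)$. Let $\rho$, $m$ be constant on each sector and $\eps \geq 0$. Suppose that $\psi \in \C^1(B \setminus \{0\})$ is of class $\C^4$ in each sector up to the curves and vanishes on them, and put $u \coloneqq \nabla^\perp \psi$. Then $\div(\rho u) = 0$ in $B \setminus \{0\}$. Moreover,
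\begin{align*}
 T(\chi) \coloneqq \int_B (2mDu - \eps \rho \, u \otimes u) : \nabla \nabla^\perp \chi \; \d x
\end{align*}
vanishes for all $\chi \in \C_0^\infty(B \setminus \{0\})$ if and only if \eqref{eq: bulk} and \eqref{eq: jumps} hold.
\end{propA}

\begin{proof}
We have $u \cdot \nu = \partial_\tau \psi = 0$ on the curves, which gives $\div(\rho u) = 0$. The first condition in \eqref{eq: jumps} holds by assumption.

Test functions supported in a single sector are annihilated by $T$ precisely if $m \Delta u - \eps \rho (u \cdot \nabla) u$ is curl-free there, and this is \eqref{eq: bulk}. Assume that it holds. The sectors are simply connected, so on each of them this field is the gradient of a function $P$. We subtract $P$ times the identity matrix from the first factor in $T(\chi)$, which does not change the integral, and integrate by parts in each sector. The convective term leaves no boundary contribution since $u \cdot \nu = 0$. Using $\nabla^\perp \chi \cdot \tau = -\partial_\nu \chi$ and $\nabla^\perp \chi \cdot \nu = \partial_\tau \chi$, and integrating by parts once more along the curves, we find
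\begin{align*}
 T(\chi) = \sum_{j=1}^4 \int_{\Gamma_j} [2mDu \, \nu \cdot \tau] \, \partial_\nu \chi + \partial_\tau [2mDu \, \nu \cdot \nu - P] \, \chi \; \d s.
\end{align*}
By density we may use test functions of class $\C^2$, for which $\chi$ and $\partial_\nu \chi$ can be prescribed independently on the curves. So $T$ vanishes if and only if both brackets do. Inserting the formula for $\partial_\tau P$ gives the last two conditions in \eqref{eq: jumps}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon-Nirenberg}
S.~Agmon and L.~Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. \textbf{16} (1963).

\bibitem{Anderson-Davis}
D.~M. Anderson and S.~H. Davis, \emph{Two-fluid viscous flow in a corner}, J. Fluid Mech. \textbf{257} (1993).

\bibitem{AFS}
K.~Astala, D.~Faraco, and L.~Sz\'ekelyhidi, Jr., \emph{Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008).

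\bibitem{Danchin-Mucha}
R.~Danchin and P.~B. Mucha, \emph{The incompressible Navier--Stokes equations in vacuum}, Comm. Pure Appl. Math. \textbf{72} (2019).

\bibitem{Desjardins}
B.~Desjardins, \emph{Regularity results for two-dimensional flows of multiphase viscous fluids}, Arch. Rational Mech. Anal. \textbf{137} (1997).

\bibitem{Frolov}
N.~N. Frolov, \emph{Solvability of a boundary problem of motion of an inhomogeneous fluid}, Math. Notes \textbf{53} (1993).

\bibitem{Gancedo-Garcia}
F.~Gancedo and E.~Garc\'ia-Ju\'arez, \emph{Global regularity of 2D Navier--Stokes free boundary with small viscosity contrast}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023).

\bibitem{Giaquinta-Modica}
M.~Giaquinta and G.~Modica, \emph{Non linear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. \textbf{330} (1982).

\bibitem{He-Liao}
Z.~He and X.~Liao, \emph{Solvability of the two-dimensional stationary incompressible inhomogeneous Navier--Stokes equations with variable viscosity coefficient}, arXiv:2005.13277.

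\bibitem{Kellogg}
R.~B. Kellogg, \emph{On the Poisson equation with intersecting interfaces}, Applicable Anal. \textbf{4} (1974/75).

\bibitem{KNS}
D.~Kinderlehrer, L.~Nirenberg, and J.~Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. \textbf{34} (1978).

\bibitem{Kondratev}
V.~A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967).

\bibitem{Liao-Zimmermann}
X.~Liao and R.~Zimmermann, \emph{Global-in-time well-posedness for the two-dimensional incompressible Navier--Stokes equations with freely transported viscosity coefficient}, preprint (2024).

\bibitem{Lions}
P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{Meyers}
N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963).

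\bibitem{Moffatt}
H.~K. Moffatt, \emph{Viscous and resistive eddies near a sharp corner}, J. Fluid Mech. \textbf{18} (1964).

\bibitem{Nazarov-Plamenevsky}
S.~A. Nazarov and B.~A. Plamenevsky, \emph{Elliptic Problems in Domains with Piecewise Smooth Boundaries}, de Gruyter, Berlin, 1994.

\bibitem{Paicu-Zhang}
M.~Paicu and P.~Zhang, \emph{Striated regularity of 2-D inhomogeneous incompressible Navier--Stokes system with variable viscosity}, Comm. Math. Phys. \textbf{376} (2020).

\bibitem{Peng-Wang}
Y.~Peng and H.~Wang, \emph{On regularity and stability results of global weak solutions to two-dimensional Navier--Stokes equations with density-dependent viscosity and vacuum}, arXiv:2611.12759.

\end{thebibliography}

\end{document}
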